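\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\dirto}{\rightsquigarrow}
\DeclareMathOperator{\Geo}{Geo}

\begin{document}

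\title[A short proof of Bates's variational formula]{An Exchange Inequality for Geodesics and a Short Proof of Bates's Variational Formula in First-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bates expressed the time constant of i.i.d.\ first-passage percolation on $\Z^d$ as the infimum of a linear functional over a deterministic set of measures. He showed that in the subcritical regime, empirical measures along geodesics accumulate only at minimizers, and deduced that they converge for dense families of weight distributions. We give a short proof of these results, in every dimension and direction, for finite and infinite geodesics, and with no moment assumption. The main tool is a deterministic inequality, proved by a parity argument, that compares a geodesic with any other path outside an arbitrary finite set of edges. It replaces both the Cox--Durrett--Kesten shell construction and the continuity theorem for the time constant. The proof also shows that one almost sure event serves all directions, a point Bates left open.
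\end{abstract}

\maketitle

\section*{Outline of the Paper}

The main results of \cite{bates} are a variational formula for the time constant (Theorem 2.1 there), the convergence of geodesics to its minimizers (Theorem 2.3), and the resulting generic convergence of empirical measures (Theorem 1.12 and Section 3.2). We reprove them without using any statement from \cite{bates}. Two other topics of that monograph are not treated here: the model on a tree, and the extension to slightly negative weights, which the present argument does not need.

\subsection*{Section \ref{intro} (\textit{Introduction})}
We define the model and quote the three classical percolation theorems on which the proof rests.

\subsection*{Section \ref{formula} (\textit{The Variational Formula})}
The main results are stated and compared with earlier work.
\begin{itemize}
\item Theorem \ref{var_thm}: The time constant is the infimum of $\langle\tau,\sigma\rangle$ over a deterministic set $\RR^\xi$.
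\item Theorem \ref{min_thm}: Subcritical geodesics converge along subsequences to minimizers.
\end{itemize}

\subsection*{Section \ref{apps} (\textit{Applications})}
One monotonicity lemma yields all of Bates's generic families of distributions.

\subsection*{Section \ref{times} (\textit{Truncated Passage Times along Geodesics})}
This is where the proof departs most from the original.
\begin{itemize}
\item Lemma \ref{exchange}: Outside any finite edge set $H$, a geodesic costs no more than any competing path, up to the weight of the edges bordering $H$.
\item Proposition \ref{key}: Measured in truncated weights, a geodesic asymptotically takes no longer than the time constant predicts.
\end{itemize}

\subsection*{Sections \ref{constraint} and \ref{proofs} (\textit{remaining proofs})}
The set $\RR^\xi$ is built as the zero set of a Lipschitz function, and the main theorems follow.

\section{Introduction: The Model and the Main Question}\label{intro}

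\subsection{First-passage percolation}
Let $d\ge2$, and attach to the nearest-neighbor edges $e$ of $\Z^d$ independent labels $U_e$ with law $\Lambda$, Lebesgue measure on $[0,1]$. A \emph{weight function} is a Borel map $\tau\colon[0,1]\to[0,\infty)$. It gives $e$ the weight $\tau_e=\tau(U_e)$, whose law is the pushforward $\tau_*\Lambda$. Every law on $[0,\infty)$ arises this way. We call $\tau$ \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\Lambda(\tau=0)$ is less than, equal to or greater than $\pc$, the bond percolation threshold of $\Z^d$.

Paths are self-avoiding and are identified with their edge sets. Let $\PP(x,y)$ be the set of paths from $x$ to $y$. For a finite set $A$ of edges, write $|A|$ for its size, and put
\[
T_\tau(A)=\sum_{e\in A}\tau_e,\qquad T_\tau(x,y)=\inf_{\pi\in\PP(x,y)}T_\tau(\pi).
\]
The paths attaining the infimum are the \emph{geodesics}, and they form the set $\Geo(x,y)$.

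Throughout, $\|\cdot\|$ is the Euclidean norm, $\xi$ is a unit vector, and $[n\xi]$ is $n\xi$ with its coordinates rounded down. For $x_k\in\Z^d$ we write
\[
x_k\dirto\xi\qquad\text{if}\qquad \|x_k\|\to\infty\ \text{ and }\ x_k/\|x_k\|\to\xi.
\]
An infinite path $\Gamma$ with vertices $y_0,y_1,\dots$ is a \emph{$\xi$-directed infinite geodesic} if $y_\ell\dirto\xi$ and, for each $\ell$, its first $\ell$ edges form a geodesic $\Gamma^{(\ell)}$.

\subsection{The time constant and other classical inputs}
The first quoted theorem defines the quantity that the variational formula computes. Its almost sure part is the shape theorem, which we need only for bounded weights.

\begin{oldthm}[{\cite{cox-durrett}, \cite[Thms.~1.7, 3.1, 6.1]{kesten}; see \cite[Chap.~2]{adh}}]\label{A}
For every $\tau$ and $\xi$, the ratio $T_\tau(0,[n\xi])/n$ converges in probability to a constant $\mu_\xi(\tau)\in[0,\infty)$, which is positive exactly when $\tau$ is subcritical. If $\tau$ is bounded, then
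\[
\mu_{\mathbf e_1}(\tau)=\inf_{m\ge1}\frac{\E T_\tau(0,m\mathbf e_1)}{m},\qquad \mu_\xi(\tau)\le\sqrt d\,\mu_{\mathbf e_1}(\tau),
\]
and almost surely $T_\tau(0,x_k)/\|x_k\|\to\mu_\xi(\tau)$ for every $\xi$ and every sequence $x_k\dirto\xi$.
\end{oldthm}

\begin{oldthm}[{\cite[Prop.~5.8]{kesten} and Borel--Cantelli}]\label{B}
If $\tau$ is subcritical, there is a constant $a>0$ such that almost surely $T_\tau(\pi)\ge a|\pi|$ for all but finitely many paths $\pi$ starting at $0$.
\end{oldthm}

In particular, geodesics exist when $\tau$ is subcritical.

\begin{oldthm}[{\cite[Thm.~1.1]{antal-pisztora}}]\label{C}
In bond percolation with parameter $p>\pc$, there are $c,\rho>0$ such that for all large $\|x\|$, with probability at least $c$ some open path from $0$ to $x$ has at most $\rho\|x\|$ edges.
\end{oldthm}

Here the cited estimate is combined with $\inf_x\P(0\leftrightarrow x)>0$, which follows from Harris's inequality and uniqueness of the infinite cluster \cite[Thm.~8.1]{grimmett}.

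\subsection{Empirical measures along geodesics}
For a finite measure $\nu$, write $\langle f,\nu\rangle=\int f\,\mathrm d\nu$ and $\hat\nu=\nu/\langle1,\nu\rangle$, with $\hat\nu=0$ if $\nu=0$. Weak convergence is denoted by $\Rightarrow$. For $\gamma\in\PP(x,y)$ with $x\ne y$, set
\[
\sigma_\gamma=\frac1{\|x-y\|}\sum_{e\in\gamma}\delta_{U_e},\qquad
\nu_\gamma=\tau_*\sigma_\gamma,\qquad \nu_\gamma^+=\tau_*^+\sigma_\gamma,
\]
where $\tau_*^+\sigma$ is $\tau_*\sigma$ with its atom at $0$ removed. Thus $\hat\nu_\gamma$ is the empirical distribution of the weights on $\gamma$, and $\hat\nu^+_\gamma$ is that of the positive weights. The following question of Hoffman is given in the form studied in \cite{bates}.

\begin{question}
For subcritical $\tau$ and $\gamma_n\in\Geo(0,[n\xi])$, does $\hat\nu^+_{\gamma_n}$ have a weak limit?
\end{question}

\begin{defn}
The law $\tau_*\Lambda$ is \emph{$\xi$-convergent} if either $\tau$ is not subcritical, or there is a deterministic probability measure $\hat\nu^+$ with the following property. Almost surely, $\hat\nu^+_{\gamma_n}\Rightarrow\hat\nu^+$ as $n\to\infty$ through the reals for every choice of $\gamma_n\in\Geo(0,[n\xi])$, and $\hat\nu^+_{\Gamma^{(\ell)}}\Rightarrow\hat\nu^+$ as $\ell\to\infty$ for every $\xi$-directed infinite geodesic $\Gamma$.
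\end{defn}

The first alternative is justified by Theorem \ref{zero_thm} below. Bates's answer to the question is that convergence holds for a dense set of laws.

\begin{thm}[{\cite[Thm.~1.12]{bates}}]\label{dense_thm}
Given $\xi$, a law $\LL$ on $[0,\infty)$ and $\eps>0$, there are random variables $X$ and $Y$ such that $X$ has law $\LL$, the law of $Y$ is $\xi$-convergent, $|X-Y|\le\eps$, and $\{X=0\}=\{Y=0\}$.
\end{thm}

\section{The Variational Formula}\label{formula}

\subsection{Statement of the formula}
Let $\Sigma$ be the set of finite Borel measures on $[0,1]$ of total mass at least $1$. It contains every $\sigma_\gamma$.

\begin{thm}[{\cite[Thm.~2.1]{bates}}]\label{var_thm}
For each $\xi$ there is a deterministic set $\RR^\xi\subset\Sigma$ with the following properties.
\begin{enumerate}
\item For every weight function $\tau$,
\[
\mu_\xi(\tau)=\inf_{\sigma\in\RR^\xi}\langle\tau,\sigma\rangle.
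\]
\item If $\tau$ is not critical, then $\RR^\xi_\tau=\{\sigma\in\RR^\xi:\langle\tau,\sigma\rangle=\mu_\xi(\tau)\}$ is nonempty.
\item For every $\sigma\in\RR^\xi$ and every Borel set $B\subset[0,1]$,
\[
\hat\sigma(B)\le\frac{\log(4d)}{\log(1/\Lambda(B))}.
\]
\end{enumerate}
\end{thm}

Our $\RR^\xi$ is the same set as Bates's: it consists of all limits of $\sigma_\pi$ along paths whose endpoints escape in direction $\xi$. By (c), its members are absolutely continuous. Altering $\tau$ on a null set therefore changes neither the integrals nor, almost surely, the weights, so our results extend to Lebesgue measurable $\tau$ and $B$.

\subsection{Geodesics and minimizers}

\begin{thm}[{cf.\ \cite[Thm.~2.3]{bates}}]\label{min_thm}
Let $\tau$ be subcritical. Almost surely, the following holds for every $\xi$, every $y\in\Z^d$, every $x_k\dirto\xi$ and every choice of $\gamma_k\in\Geo(y,y+x_k)$. There is a subsequence along which $\sigma_{\gamma_k}\Rightarrow\sigma$ for some $\sigma\in\RR^\xi_\tau$, and along any such subsequence
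\begin{equation}\label{push}
\nu_{\gamma_k}\Rightarrow\tau_*\sigma,\qquad \hat\nu_{\gamma_k}\Rightarrow\widehat{\tau_*\sigma},\qquad
\nu^+_{\gamma_k}\Rightarrow\tau^+_*\sigma,\qquad \hat\nu^+_{\gamma_k}\Rightarrow\widehat{\tau^+_*\sigma}.
\end{equation}
\end{thm}

This contains both parts of Bates's theorem. For finite geodesics take $y=0$ and $x_k=[n_k\xi]$ with real $n_k\to\infty$. For a $\xi$-directed infinite geodesic take $y=y_0$ and $\gamma_k=\Gamma^{(\ell_k)}$. The other regimes are covered by the next statement, which includes infinite geodesics in the same way.

\begin{thm}[{\cite[Thms.~1.6, 1.13]{bates}}]\label{zero_thm}
If $\tau$ is not subcritical, then almost surely $\hat\nu_{\gamma_k}\Rightarrow\delta_0$ whenever $y\in\Z^d$, $\|x_k\|\to\infty$ and $\gamma_k\in\Geo(y,y+x_k)$.
\end{thm}

\subsection{Earlier work and the present proof}
The labels $U_e$, the set $\RR^\xi$, and the plan of taking weak limits along paths are all due to Bates. Gatea \cite{gatea} later gave an entropy description of the analogous set in directed last-passage percolation. An earlier variational formula of a different kind is due to Krishnan \cite{krishnan}. For estimates on empirical measures and on geodesic lengths, see \cite{dhjls,krs}.

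The main difficulty in the theorems above is the lack of a moment assumption. A few huge weights near $x$ can make $T_\tau(0,x)/\|x\|$ unbounded. In \cite[Chap.~5]{bates} this is handled by surrounding each vertex with a shell of low-weight edges, as in \cite{cox-durrett,kesten}. Tail bounds and a shape theorem are proved for passage times between shells, geodesics are trimmed at both ends, and infinite geodesics receive a separate argument. The continuity theorem for the time constant \cite{cox-kesten}, \cite[Thm.~6.9]{kesten} is then quoted to pass between bounded and unbounded weights.

We use none of these steps. Lemma \ref{exchange} compares a geodesic directly with a good competitor. The huge weights that the geodesic cannot avoid appear on both sides of the comparison and cancel. The same lemma proves the part of the continuity theorem that we need.

Two ideas in Section \ref{times} are borrowed. Detouring around clusters of heavy edges goes back to Cox and Kesten \cite{cox-kesten}; see \cite{gmpt} for a later version. Splitting a sum of unit squares into two parts is Tim\'ar's device for proving that boundaries are connected \cite{timar}. The new step is to apply this splitting with the geodesic as one of the two paths, and to let it cross the set being avoided.

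\section{Applications of the Formula}\label{apps}

In this section we fix $\xi$ and assume the results of Section \ref{formula}. By Theorem \ref{min_thm} and the subsequence principle,
\begin{equation}\label{criterion}
\tau_*^+\sigma\text{ is the same for all }\sigma\in\RR^\xi_\tau\quad\Longrightarrow\quad\tau_*\Lambda\text{ is $\xi$-convergent}.
\end{equation}

\subsection{Monotonicity of minimizers}
Bates verifies \eqref{criterion} through differentiability of the concave map $\tau\mapsto\mu_\xi(\tau)$, extending an idea of Hammersley and Welsh \cite{hw}. We use instead a standard argument for monotone operators (compare \cite{zajicek}). It needs neither continuity of $\mu_\xi$ nor an open domain, which is why negative weights never arise.

Let $V$ be a Banach space, and let $v\mapsto\psi_v$ be a linear map from $V$ to the real Borel functions on $[0,1]$ such that, for some constant $C$,
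\begin{equation}\label{bounded}
\langle|\psi_v|,\hat\sigma\rangle\le C\|v\|_V\qquad\text{for all }v\in V,\ \sigma\in\RR^\xi.
\end{equation}
Fix a weight function $\tau$ and a set $Q\subset V$ such that $\tau^v=\tau+\psi_v$ is nonnegative for all $v\in Q$.

\begin{lemma}\label{monotone}
Let $w\in V$. The set of $v\in Q$ for which $\langle\psi_w,\cdot\rangle$ is not constant on $\RR^\xi_{\tau^v}$ is covered by countably many closed sets, each meeting every line parallel to $w$ in at most one point.
\end{lemma}

\begin{proof}
For rationals $r<s$ and an integer $m$, let $N$ be the set of $v\in Q$ such that $\RR^\xi_{\tau^v}$ contains two measures of mass at most $m$, one with $\langle\psi_w,\cdot\rangle\le r$ and one with $\langle\psi_w,\cdot\rangle\ge s$. These countably many sets cover the set in question.

Given $v,v'\in N$, let $\sigma$ be the first measure for $v$, and $\sigma'$ the second measure for $v'$. Then $\langle\tau^v,\sigma\rangle\le\langle\tau^v,\sigma'\rangle$ and $\langle\tau^{v'},\sigma'\rangle\le\langle\tau^{v'},\sigma\rangle$, and all four terms are finite by \eqref{bounded}. Adding gives $\langle\psi_{v'-v},\sigma'-\sigma\rangle\le0$. Hence for $h>0$,
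\[
h(s-r)\le\langle\psi_{hw},\sigma'-\sigma\rangle\le\langle\psi_{v+hw-v'},\sigma'-\sigma\rangle\le2mC\|v+hw-v'\|_V.
\]
The inequality between the outer terms persists for $v,v'$ in the closure of $N$, and it rules out $v'=v+hw$.
\end{proof}

\subsection{Generic convergence}
The four parts below correspond to Theorems 3.9, 3.11, 3.18 and 3.21(b) of \cite{bates}.

\begin{thm}\label{generic}
Each of the following laws is $\xi$-convergent.
\begin{enumerate}
\item The law $p_0\delta_0+\sum_{i=1}^Np_i\delta_{t_i}$, for any probability vector $(p_0,\dots,p_N)$ and Lebesgue-almost every $t\in(0,\infty)^N$.
\item The law $p_0\delta_0+\sum_{i\ge1}p_i\delta_{\beta_it_i}$, for $t$ in a dense $G_\delta$ subset of the nonnegative sequences with finite norm $|t_1|+\sum_i|t_{i+1}-t_i|$. Here $(p_i)_{i\ge0}$ is a probability vector, $p_i,\beta_i>0$ for $i\ge1$, and $\sum_{i\ge1}\beta_i/\log(1/p_i)<\infty$.
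\item The law $(\tau+\varphi\one_{[p_0,1]})_*\Lambda$, for $\varphi$ in a dense $G_\delta$ subset of the strictly positive functions in $C^k([p_0,1])$. Here $k\ge0$, $p_0\in[0,1)$, and $\tau$ is any weight function vanishing on $[0,p_0)$.
\item The law $(\tau+\sum_it_if_i)_*\Lambda$, for $t$ in a dense $G_\delta$ subset of the nonnegative sequences in $\ell^1$. Here $\tau$ and $f_1,f_2,\ldots\le1$ are weight functions vanishing off a Borel set $B$, and the numbers $\langle f_i,\sigma\rangle$ are assumed to determine $\sigma|_B$ among absolutely continuous $\sigma\in\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
In each part, $V$ is the evident Banach space and $Q$ is the stated set of parameters. In (a) and (b), partition $[0,1]$ into Borel sets $I_i$ of measure $p_i$, and take $\tau=0$ and $\psi_t=\sum_{i\ge1}\beta_it_i\one_{I_i}$, with $\beta_i=1$ in (a). In (c) take $\psi_\varphi=\varphi\one_{[p_0,1]}$, and in (d) take $\psi_t=\sum_it_if_i$. Condition \eqref{bounded} follows from Theorem \ref{var_thm}(c) in part (b), and from $\sup|\psi_v|\le C\|v\|_V$ in the other parts.

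Let $w_1,w_2,\dots$ be the monomials $1,u,u^2,\dots$ in (c), and the coordinate vectors otherwise. In every case the numbers $\langle\psi_{w_i},\sigma\rangle$ determine $(\tau^v)^+_*\sigma$ for $\sigma\in\RR^\xi$. By \eqref{criterion}, the conclusion therefore holds for all $v\in Q$ outside the closed sets that Lemma \ref{monotone} supplies for $w_1,w_2,\dots$.

In (a) these sets are null by Fubini's theorem. In (b)--(d), they have empty interior relative to $Q$, because $Q+hw_i\subset Q$ for all $h>0$. Since $Q$ is open or closed in $V$, Baire's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense_thm}]
Write $\LL=\tau_*\Lambda$, and apply Theorem \ref{generic}(d) with $B=\{\tau>0\}$ and $f_i(u)=u^{i-1}\one_B(u)$. Choose $t$ in the dense set with $\sum_it_i\le\eps$. For a uniform variable $U$, let $X=\tau(U)$ and $Y=X+\sum_it_if_i(U)$.
\end{proof}

\subsection{Lengths of geodesics}
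Let $|\gamma|_+$ denote the number of edges of positive weight in $\gamma$.

\begin{thm}[{\cite[Thms.~1.25, 1.26]{bates}}]
Let $\psi=1$ or $\psi=\one_{\{\tau>0\}}$. For all but countably many $h>0$, there is a constant $\lambda$ such that, for the weight function $\tau+h\psi$, almost surely $|\gamma_n|_+/n\to\lambda$ for every choice of $\gamma_n\in\Geo(0,[n\xi])$.
\end{thm}

\begin{proof}
Suppose $\tau+h\psi$ is subcritical. By Theorem \ref{min_thm}, every limit point of $|\gamma_n|_+/n$ equals $\langle\psi,\sigma\rangle$ for some $\sigma\in\RR^\xi_{\tau+h\psi}$. By Lemma \ref{monotone} with $V=\R$, this value is unique for all but countably many $h$. In the other regimes, $h|\gamma_n|_+=T_{(\tau+h\psi)\wedge h}(\gamma_n)=o(n)$ by Proposition \ref{key}(b) below.
\end{proof}

\section{Truncated Passage Times along Geodesics}\label{times}

Fix a weight function $\tau$. The goal of this section is the following.

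\begin{prop}\label{key}\leavevmode
\begin{enumerate}
\item For every $\xi$, we have $\mu_\xi(\tau\wedge L)\to\mu_\xi(\tau)$ as $L\to\infty$.
\item Almost surely, for every $\xi$, every $x_k\dirto\xi$, every choice of $\gamma_k\in\Geo(0,x_k)$ and every $L>0$,
\[
\limsup_{k\to\infty}\frac{T_{\tau\wedge L}(\gamma_k)}{\|x_k\|}\le\mu_\xi(\tau).
\]
\item Given $\xi$ and $\delta>0$, with positive probability there are $x_k\dirto\xi$ and $\pi_k\in\PP(0,x_k)$ such that $|\pi_k|=O(\|x_k\|)$ and $\limsup_kT_\tau(\pi_k)/\|x_k\|\le\mu_\xi(\tau)+\delta$.
\end{enumerate}
\end{prop}

\subsection{The exchange inequality}
Call two edges \emph{neighbors} if they lie on a common unit square. Each edge has $D=6(d-1)$ neighbors. For a finite edge set $H$, let $\partial H$ be the set of edges outside $H$ with a neighbor in $H$, so that $|\partial H|\le D|H|$.

\begin{lemma}\label{exchange}
Let $\gamma,\pi\in\PP(x,y)$ with $x\ne y$, and let $H$ be a finite set of edges. Then some path from $x$ to $y$ is contained in
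\[
(\pi\setminus H)\cup\partial H\cup(\gamma\cap H).
\]
In particular, if $\gamma$ is a geodesic, then
\begin{equation}\label{exch}
T_\tau(\gamma\setminus H)\le T_\tau(\pi\setminus H)+T_\tau(\partial H).
\end{equation}
\end{lemma}

\begin{proof}
Add edge sets modulo $2$. The set $\gamma+\pi$ is a finite sum of unit squares. Indeed, it is traced by a closed walk, and any closed walk can be reduced to a point by cancelling immediate reversals and swapping consecutive perpendicular steps; each swap adds one square.

Write $\gamma+\pi=S+S'$, where $S$ is the sum of those squares that contain an edge of $H$, and $S'$ is the sum of the others. Consider
\[
A=\pi+S=\gamma+S'.
\]
The first expression shows that $A\setminus H\subset(\pi\setminus H)\cup\partial H$. The second shows that $A\cap H=\gamma\cap H$. The only vertices of odd degree in $A$ are $x$ and $y$, so they lie in the same component of $A$. This gives the path.

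If $\gamma$ is a geodesic, then $T_\tau(\gamma)$ is at most the passage time of this path. Subtracting $T_\tau(\gamma\cap H)$ from both sides yields \eqref{exch}.
\end{proof}

\subsection{Clusters of heavy edges}
Put $q=1/(4D^2)$, and fix $M\ge1$ so large that
\[
\P(\tau_e>M)\le q\,\P(\tau_e>0)\qquad\text{and}\qquad\P(\tau_e\le M)>\pc.
\]
Call $e$ \emph{heavy} if $\tau_e>M$, and \emph{light} otherwise. Connectedness of edge sets will refer to the neighbor relation, and a \emph{cluster} is a connected component of the heavy edges. If $H$ is a finite union of finite clusters, then every edge of $\partial H$ is light, and so
\begin{equation}\label{border}
T_\tau(\partial H)\le DM|H|.
\end{equation}

A connected set of $s$ edges containing $e$ is the range of a walk of $2(s-1)$ steps from $e$ around a spanning tree. Hence there are at most $D^{2(s-1)}$ such sets. It follows that all clusters are almost surely finite, and that
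\begin{equation}\label{animals}
\sum_{K\ni e}2^{|K|}q^{|K|-1}\le2\sum_{s\ge1}(2qD^2)^{s-1}=4,
\end{equation}
where $K$ ranges over finite connected sets.

We now find paths that are nearly optimal outside a small union of clusters. Write
\[
\bar\mu_\xi=\lim_{L\to\infty}\mu_\xi(\tau\wedge L),
\]
an increasing limit that is at most $\mu_\xi(\tau)$.

\begin{lemma}\label{competitor}
Let $\eps>0$. Almost surely, one can assign to each $x\ne0$ a path $\pi_x\in\PP(0,x)$ and a finite union of clusters $H_x$ so that, for every $\xi$ and along every sequence $x\dirto\xi$,
\[
|\pi_x|=O(\|x\|),\qquad\limsup\frac{|H_x|}{\|x\|}\le\eps,\qquad\limsup\frac{T_\tau(\pi_x\setminus H_x)}{\|x\|}\le\bar\mu_\xi+\eps.
\]
\end{lemma}

\begin{proof}
\textbf{Case 1: $\tau$ is subcritical.}
Let $a$ be the constant of Theorem \ref{B} for $\tau\wedge1$, and set $\rho=\sqrt d\,\mu_{\mathbf e_1}(\tau)/a$ and $\theta=\eps/\rho$. Let $C_\theta=\sum_{z\in\frac12\Z^d}2^{-\theta\|z\|_1}$, and choose $L\ge M$ with $4C_\theta\P(\tau_e>L)<1$.

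Take $\pi_x$ to be a geodesic for $\tau\wedge L$. Let $H_x$ be the union of the clusters containing an edge $e\in\pi_x$ with $\tau_e>L$. Then
\[
T_\tau(\pi_x\setminus H_x)\le T_{\tau\wedge L}(0,x)\qquad\text{and}\qquad a|\pi_x|\le T_{\tau\wedge1}(\pi_x)\le T_{\tau\wedge L}(0,x)
\]
for all large $\|x\|$. Theorem \ref{A} now gives the third claim, as well as $\limsup|\pi_x|/\|x\|\le\rho$.

To bound $H_x$, consider lists $(e_1,K_1),\dots,(e_r,K_r)$, $r\ge0$, in which the $K_i$ are disjoint finite connected sets and $e_i\in K_i$. Call a list \emph{present} if every edge of every $K_i$ is heavy and $\tau_{e_i}>L$ for all $i$. By independence, this has probability at most $\prod_i\P(\tau_e>L)q^{|K_i|-1}$. Let $m_i$ be the midpoint of $e_i$, let $m_0=0$, and define
\[
W=\sum_{\text{present lists}}\ \prod_{i=1}^r2^{|K_i|-\theta\|m_i-m_{i-1}\|_1}.
\]
Summing over one pair $(e_i,K_i)$ at a time and using \eqref{animals}, we obtain
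\[
\E W\le\sum_{r\ge0}\big(4C_\theta\P(\tau_e>L)\big)^r<\infty.
\]
In each cluster of $H_x$, choose an edge of $\pi_x$ of weight greater than $L$, and order these edges along $\pi_x$. Together with their clusters they form a present list, and $\sum_i\|m_i-m_{i-1}\|_1\le|\pi_x|$. Therefore
\[
|H_x|\le\theta|\pi_x|+\log_2W\qquad\text{for all }x.
\]
Since $W$ is almost surely finite and $\theta\rho=\eps$, the second claim follows.

\medskip\noindent\textbf{Case 2: $\tau$ is not subcritical.}
Let $f_\eta=\one_{\{\tau>0\}}+\eta$. By Theorem \ref{A} and dominated convergence,
\[
\inf_{\eta>0}\mu_{\mathbf e_1}(f_\eta)=\inf_{m\ge1}\inf_{\eta>0}\frac{\E T_{f_\eta}(0,m\mathbf e_1)}m=\mu_{\mathbf e_1}(f_0)=0.
\]
Fix $\eta>0$ with $\sqrt d\,\mu_{\mathbf e_1}(f_\eta)\le\eps/M$. Let $\pi_x$ be the first geodesic for $f_\eta$ in a fixed enumeration of $\PP(0,x)$, and let $N_x$ be the number of its edges with $\tau_e>0$. Since $N_x+\eta|\pi_x|=T_{f_\eta}(0,x)$, Theorem \ref{A} gives
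\[
|\pi_x|=O(\|x\|)\qquad\text{and}\qquad\limsup N_x/\|x\|\le\eps/M.
\]
Let $H_x$ be the union of the clusters containing an edge of $\pi_x$. Then $T_\tau(\pi_x\setminus H_x)\le MN_x$, which gives the third claim.

Condition on the set of zero-weight edges. This determines $\pi_x$, and the other edges are then heavy independently, each with probability at most $q$. Assign each cluster of $H_x$ to its first edge on $\pi_x$. This writes $H_x$ as a disjoint union of sets $K_e$, indexed by the $N_x$ positive-weight edges of $\pi_x$, where $K_e$ is either empty or a connected heavy set containing $e$. Summing over all such families and using \eqref{animals}, we see that the conditional mean of $2^{|H_x|}$ is at most $(1+4q)^{N_x}\le2^{N_x}$. Hence
\[
\E\sum_{x\ne0}\|x\|^{-d-1}\,2^{|H_x|-N_x}<\infty.
\]
Almost surely, then, $|H_x|\le N_x+O(\log\|x\|)$, and the second claim follows.
\end{proof}

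\subsection{Proof of Proposition \ref{key}}
Let $\eps>0$, and take $\pi_x$ and $H_x$ from Lemma \ref{competitor}.

For (b), let $\gamma\in\Geo(0,x)$. By \eqref{exch} and \eqref{border},
\[
T_{\tau\wedge L}(\gamma)\le T_\tau(\gamma\setminus H_x)+L|H_x|\le T_\tau(\pi_x\setminus H_x)+(DM+L)|H_x|.
\]
The upper limit in (b) is therefore at most $\bar\mu_\xi+(1+DM+L)\eps$. Let $\eps\to0$ along a sequence.

For (a) and (c), fix $\xi$. By Theorem \ref{A}, we can choose a deterministic sequence $x_k=[n_k\xi]$, with $n_k\to\infty$, along which $T_\tau(0,x_k)/\|x_k\|\to\mu_\xi(\tau)$ almost surely. By Theorem \ref{C} and Fatou's lemma, with positive probability there are infinitely many $k$ for which some path $\gamma\in\PP(0,x_k)$ has only light edges. Such a path avoids $H_{x_k}$. Lemma \ref{exchange} thus gives a path $\pi_k\in\PP(0,x_k)$ contained in $(\pi_{x_k}\setminus H_{x_k})\cup\partial H_{x_k}$. Along these $k$, Lemma \ref{competitor} and \eqref{border} yield $|\pi_k|=O(\|x_k\|)$ and
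\[
\mu_\xi(\tau)\le\limsup\frac{T_\tau(\pi_k)}{\|x_k\|}\le\bar\mu_\xi+(1+DM)\eps.
\]
As $\eps$ is arbitrary and $\bar\mu_\xi\le\mu_\xi(\tau)$, this proves (a) and (c).\qed

\section{The Constraint Set}\label{constraint}

\subsection{Construction}

\begin{prop}\label{deterministic}
There are deterministic sets $\RR^\xi\subset\Sigma$ such that almost surely, for every $\xi$, the set $\RR^\xi$ consists exactly of the weak limits of sequences $(\sigma_{\pi_k})$ with $\pi_k\in\PP(0,x_k)$ and $x_k\dirto\xi$.
\end{prop}

For one fixed direction this is \cite[Lem.~6.3, Thm.~6.4]{bates}. The simultaneous statement is the one left open in \cite[Rmk.~6.5]{bates}.

\begin{proof}
Let $\operatorname{dist}(\sigma,\sigma')$ be the supremum of $|\langle\varphi,\sigma-\sigma'\rangle|$ over $1$-Lipschitz functions $\varphi\colon[0,1]\to[-1,1]$. This metric makes $\Sigma$ separable and induces weak convergence. Define
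\[
G(\xi,\sigma)=\liminf_{\|x\|\to\infty}\ \inf_{\pi\in\PP(0,x)}\Big(\Big\|\xi-\frac x{\|x\|}\Big\|+\operatorname{dist}(\sigma,\sigma_\pi)\Big).
\]
This is finite, since $\sigma_\pi$ has mass at most $\sqrt d$ when $\pi$ has the fewest possible edges. The weak limits in the statement are precisely the zeros of $G(\xi,\cdot)$.

Changing $N$ of the labels moves each $\sigma_\pi$ by at most $2N/\|x\|$, and so leaves $G$ unchanged. By Kolmogorov's zero-one law, each $G(\xi,\sigma)$ is almost surely constant. But $G$ is $1$-Lipschitz in each argument, so it is determined by its values on a countable dense set. Hence $G$ is almost surely equal to a deterministic function $g$. Set $\RR^\xi=\{\sigma\in\Sigma:g(\xi,\sigma)=0\}$.
\end{proof}

\subsection{Measurable test functions}
The next lemma plays the role of \cite[Sec.~6.3]{bates}. Its first part is an entropy bound in the dual form of Donsker and Varadhan; compare \cite[Rmk.~2.2]{bates}.

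\begin{lemma}\label{test}
Let $f\colon[0,1]\to\R$ be bounded and Borel, and put $\Phi(f)=\log\big(2d\langle e^f,\Lambda\rangle\big)$.
\begin{enumerate}
\item We have $\langle f,\hat\sigma\rangle\le\Phi(f)$ for every $\xi$ and every $\sigma\in\RR^\xi$.
\item Almost surely, whenever $\pi_k\in\PP(0,x_k)$, $x_k\dirto\xi$ for some $\xi$, and $\sigma_{\pi_k}\Rightarrow\sigma$, we have $\langle f,\sigma_{\pi_k}\rangle\to\langle f,\sigma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed path $\pi$ with $\ell$ edges, Markov's inequality applied to $\exp\sum_{e\in\pi}f(U_e)$ gives $\P(\langle f,\hat\sigma_\pi\rangle>\Phi(f))\le(2d)^{-\ell}$. At most $2d(2d-1)^{\ell-1}$ such paths start at $0$. By Borel--Cantelli, almost surely
\begin{equation}\label{chernoff}
\langle f,\hat\sigma_\pi\rangle\le\Phi(f)\quad\text{for all but finitely many paths $\pi$ starting at $0$}.
\end{equation}
If $f$ is continuous, then (a) follows from \eqref{chernoff} and Proposition \ref{deterministic}. A general $f$ is the $(\Lambda+\sigma)$-almost everywhere limit of uniformly bounded continuous functions, so (a) extends by dominated convergence.

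For (b), use the same approximation to choose continuous functions $\varphi_j$ with $\langle e^{j|f-\varphi_j|},\Lambda\rangle\le2$. Work on the event that Proposition \ref{deterministic} holds and that \eqref{chernoff} holds for each function $j|f-\varphi_j|$. Then $\sigma\in\RR^\xi$, and the integral of $|f-\varphi_j|$ is at most $\log(4d)/j$ against $\hat\sigma$, and against $\hat\sigma_{\pi_k}$ for all large $k$. Since $\langle\varphi_j,\sigma_{\pi_k}\rangle\to\langle\varphi_j,\sigma\rangle$ and the masses converge,
\[
\limsup_{k\to\infty}|\langle f,\sigma_{\pi_k}-\sigma\rangle|\le\frac{2\log(4d)}j\,\langle1,\sigma\rangle.
\]
Let $j\to\infty$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

Fix $\tau$. We work on the probability-one event on which all of the following hold:
\begin{itemize}
\item Propositions \ref{key}(b) and \ref{deterministic};
\item Theorem \ref{A} and Lemma \ref{test}(b) for $\tau\wedge L$, for every integer $L\ge1$;
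\item Lemma \ref{test}(b) for $\one_{\{\tau\le r\}}$, for every rational $r\ge0$;
\item Theorem \ref{B} for $\tau\wedge1$, if $\tau$ is subcritical.
\end{itemize}
This event does not depend on $\xi$. On it, whenever $\pi_k\in\PP(0,x_k)$, $x_k\dirto\xi$ and $\sigma_{\pi_k}\Rightarrow\sigma$, monotone convergence gives
\begin{equation}\label{identity}
\sigma\in\RR^\xi\qquad\text{and}\qquad\langle\tau,\sigma\rangle=\lim_{L\to\infty}\lim_{k\to\infty}\frac{T_{\tau\wedge L}(\pi_k)}{\|x_k\|}.
\end{equation}
Every $\sigma\in\RR^\xi$ arises in this way. Since $T_{\tau\wedge L}(\pi_k)\ge T_{\tau\wedge L}(0,x_k)$, Theorem \ref{A} and Proposition \ref{key}(a) imply
\begin{equation}\label{lower}
\langle\tau,\sigma\rangle\ge\lim_{L\to\infty}\mu_\xi(\tau\wedge L)=\mu_\xi(\tau)\qquad\text{for all }\sigma\in\RR^\xi.
\end{equation}
Note also that if $|\pi_k|=O(\|x_k\|)$, then the measures $\sigma_{\pi_k}$ on $[0,1]$ have bounded mass, and so some subsequence converges weakly.

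\begin{proof}[Proof of Theorem \ref{min_thm}]
The sets $\RR^\xi$ are deterministic and $\Z^d$ is countable, so by translation invariance we may take $y=0$. For large $k$ we have $a|\gamma_k|\le T_{\tau\wedge1}(\gamma_k)$, which is $O(\|x_k\|)$ by Proposition \ref{key}(b). Hence $\sigma_{\gamma_k}\Rightarrow\sigma$ along a subsequence. For any such limit, \eqref{identity} and Proposition \ref{key}(b) give $\sigma\in\RR^\xi$ and $\langle\tau,\sigma\rangle\le\mu_\xi(\tau)$. By \eqref{lower}, $\sigma\in\RR^\xi_\tau$.

Along the subsequence, the total masses converge, and Lemma \ref{test}(b) gives $\nu_{\gamma_k}([0,r])\to\tau_*\sigma([0,r])$ for every rational $r\ge0$. Thus $\nu_{\gamma_k}\Rightarrow\tau_*\sigma$. The case $r=0$ shows that the atoms at $0$ converge, so $\nu^+_{\gamma_k}\Rightarrow\tau^+_*\sigma$ as well. Both limits are nonzero because $\langle\tau,\sigma\rangle=\mu_\xi(\tau)>0$. We may therefore normalize, which completes \eqref{push}.
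\end{proof}

\begin{proof}[Proof of Theorem \ref{var_thm}]
(a) Let $\delta>0$, and pass to a subsequence of the paths in Proposition \ref{key}(c) along which $\sigma_{\pi_k}$ converges. By \eqref{identity}, the limit is some $\sigma\in\RR^\xi$ with $\langle\tau,\sigma\rangle\le\mu_\xi(\tau)+\delta$. The existence of such a $\sigma$ is a deterministic statement, so positive probability suffices. The reverse inequality is \eqref{lower}.

(b) If $\tau$ is subcritical, then geodesics exist and Theorem \ref{min_thm} produces a minimizer. If $\tau$ is supercritical, apply Theorem \ref{C} to the zero-weight edges. With positive probability, for infinitely many integers $k$ there is a path $\pi_k\in\PP(0,[k\xi])$ with $T_\tau(\pi_k)=0$ and at most $\rho\|[k\xi]\|$ edges. By \eqref{identity}, a subsequential limit of $\sigma_{\pi_k}$ is an element of $\RR^\xi$ with $\langle\tau,\sigma\rangle=0=\mu_\xi(\tau)$.

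(c) For $t>0$, Lemma \ref{test}(a) with $f=t\one_B$ gives
\[
t\,\hat\sigma(B)\le\log\big(2d(1+e^t\Lambda(B))\big).
\]
If $0<\Lambda(B)<1$, take $t=\log(1/\Lambda(B))$. If $\Lambda(B)=0$, let $t\to\infty$. If $\Lambda(B)=1$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero_thm}]
Again take $y=0$. By compactness of the sphere, it suffices to treat sequences $x_k\dirto\xi$. Since $|\gamma_k|\ge\|x_k\|$ and $\mu_\xi(\tau)=0$, Proposition \ref{key}(b) gives
\[
\int(t\wedge1)\,\hat\nu_{\gamma_k}(\mathrm dt)=\frac{T_{\tau\wedge1}(\gamma_k)}{|\gamma_k|}\longrightarrow0.
\]
Hence $\hat\nu_{\gamma_k}\Rightarrow\delta_0$.
\end{proof}

\section*{List of Symbols}

\begin{center}
\begin{tabular}{lll}
Notation & Section & Meaning\\ \hline
$U_e$, $\Lambda$, $\tau$ & 1.1 & edge label, its uniform law, weight function\\
$T_\tau$, $\PP(x,y)$, $\Geo(x,y)$ & 1.1 & passage time, paths, geodesics\\
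$x_k\dirto\xi$ & 1.1 & escape to infinity in direction $\xi$\\
$\mu_\xi(\tau)$ & 1.2 & time constant\\
$\sigma_\gamma$, $\nu_\gamma$, $\nu^+_\gamma$ & 1.3 & measures recording labels, weights, positive weights\\
$\RR^\xi$, $\RR^\xi_\tau$ & 2.1, 5.1 & constraint set, minimizers\\
$D$, $\partial H$ & 4.1 & number of neighbors of an edge, edges bordering $H$\\
$M$, $\bar\mu_\xi$ & 4.2 & threshold for heavy edges, limit of truncated time constants
\end{tabular}
\end{center}

\end{document}
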